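\documentclass[11pt]{amsart}
\usepackage{palatino,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\PP{\mathbf P}
\def\OO{\mathcal O}
\def\cM{\mathcal M}
\def\cR{\mathcal R}
\def\cZ{\mathcal Z}
\def\cA{\mathcal A}
\def\cC{\mathcal C}
\def\cN{\mathcal N}
\def\cP{\mathcal P}
\def\rr{\overline{\mathcal R}}
\def\mm{\overline{\mathcal M}}
\def\bS{\mathbf S}
\def\bU{\mathbf U}
\def\bJ{\mathbf J}
\def\dr{\delta_0^{\mathrm{ram}}}
\def\Dr{\Delta_0^{\mathrm{ram}}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ch}{ch}

\begin{document}
\title[Ramified Prym varieties]{The Kodaira dimension of the moduli space of ramified Prym varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

A double cover of a smooth curve of genus $g$ gives rise to a principally polarized Prym variety in two situations: when it is \'etale, and when it has exactly two branch points \cite{Mu}. There are accordingly two moduli spaces of Prym varieties. The first one, $\cR_g$, classifies curves with a line bundle of order $2$. The second one is
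$$\cR_{g,2}:=\bigl\{[C,x+y,\eta]:\ [C]\in\cM_g,\ x\neq y,\ \eta^{\otimes2}\cong\OO_C(-x-y)\bigr\}.$$
Gluing $x$ to $y$ identifies $\cR_{g,2}$ birationally with the ramification divisor $\Dr$ of the map $\rr_{g+1}\to\mm_{g+1}$.

Farkas and Ludwig \cite{FL} proved that $\rr_g$ is of general type for $g\geq14$, $g\neq15,16$. (Their argument in genus $16$ requires the Prym--Green Conjecture, which fails in that genus.) The same conclusion was later reached by Bruns \cite{Br} for $g=15$, by Farkas, Jensen and Payne \cite{FJP} for $g=13$, and by Farkas \cite{F} for $g=16$. On the other hand $\rr_9$ is uniruled \cite{FV}. In the branched case, Bud showed that $\cR_{g,2}$ is uniruled for $3\leq g\leq6$, has non-negative Kodaira dimension for $g=13$, and is of general type for $g\geq16$ \cite{Bu1} and for $g=14$ \cite{Bu2}. We extend the theorem of Farkas and Ludwig to branched covers in a range which has no gaps and starts three genera below theirs.

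\begin{theorem}\label{main}
The moduli space $\rr_{g,2}$ is of general type for every $g\geq11$. Equivalently, the divisor $\Dr\subset\rr_g$ is of general type for every $g\geq12$.
\end{theorem}

The new cases are $g=11,12,13,15$. The theorem falls short of a full classification. We do not decide the cases $7\leq g\leq10$, and we prove nothing new about the Kodaira dimension of the \'etale spaces themselves.

Here is the strategy. Let $\psi=\psi_x+\psi_y$, and let $\delta_{0:2}$ be the class of the divisor where $x$ and $y$ collide. Up to the other boundary divisors of compact type, the canonical class of $\rr_{g,2}$ is
$$13\lambda-2\delta_0+\dr+\psi-3\delta_{0:2}.$$
We shall write it as an effective class plus a positive multiple of $\lambda$. For $g=12,13,15$ we combine two kinds of divisors. Those of the first kind are restricted from $\rr_{g+1}$, a method already used by Bud. Those of the second kind are obtained by imposing the syzygy conditions of \cite{FL} on the degree $0$ line bundle $\eta(x)$.

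Genus $11$ requires a new divisor. For $[C]\in\cM_{11}$, let $M_C$ be the variety of stable rank $2$ bundles $E$ with $\det E=\omega_C$ and $h^0(E)\geq7$. Mukai \cite{M2} showed that $M_C$ is a $K3$ surface when $C$ is general. If $\deg\eta=-1$, then $H^0(E\otimes\eta)\neq0$ is a condition of codimension $3$, so one expects
$$\bigl\{[C,\eta]:\ \exists E\in M_C\text{ with }H^0(C,E\otimes\eta)\neq0\bigr\}$$
to be a divisor in the universal Picard variety. Let $\widetilde{\mathbf M}_{11}$ be the stack of irreducible curves with at most one node, and $\bJ\to\widetilde{\mathbf M}_{11}$ the compactified Picard variety of degree $-1$. We write $\cZ\subset\bJ$ for the closure of the part of this locus lying over general curves, taken with its natural multiplicities.

\begin{theorem}\label{classZ}
The cycle $\cZ$ is an effective divisor which does not contain the image of $\cR_{11,2}$. The class
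$$85\lambda-13\delta_0-10\langle\eta,\eta\rangle-\langle\eta,\omega\rangle\in\Pic(\bJ)$$
is the sum of $[\cZ]$ and the pull-back of an effective class from $\widetilde{\mathbf M}_{11}$.
\end{theorem}

Here $\langle\ ,\ \rangle$ is the Deligne pairing. The idea of using rank $2$ Brill--Noether loci to study Kodaira dimensions is due to Farkas, see \cite{FJP} and \cite{F}, where theta divisors of finitely many distinguished bundles are used on $\rr_{13}$ and $\rr_{16}$. In our case the bundle moves in a surface. We compute the class by combining a Fourier--Mukai transform with the flips of Thaddeus \cite{Th}.

The paper is organized as follows. Section 1 reduces Theorem \ref{main} to a numerical criterion. Section 2 contains the proof of Theorem \ref{classZ}. The Koszul divisors and the divisors coming from $\rr_{g+1}$ are treated in Section 3, and the proof of Theorem \ref{main} is completed in Section 4. We work over $\mathbb C$, and all divisors and Picard groups have rational coefficients.

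\section{The moduli space of branched Prym curves}

The square roots of $\OO_C(-x-y)$ form a connected \'etale cover of degree $2^{2g}$ of the stack $\mathbf M_{g,2}$. Let $\bS_g\to\overline{\mathbf M}_{g,2}$ be its extension by normalization. The quotient of the coarse space of $\bS_g$ by the exchange of $x$ and $y$ is $\rr_{g,2}$, a normal variety with finite quotient singularities. Bud \cite{Bu1} proved that for $g\geq4$ every pluricanonical form on the smooth locus of $\rr_{g,2}$ extends to any desingularization. Hence $\rr_{g,2}$ is of general type as soon as the pull-back $K\in\Pic(\bS_g)$ of its canonical class is big.

We use the same symbols for classes on $\overline{\mathbf M}_{g,2}$ and for their pull-backs. The monodromy around $\Delta_0$ is a product of $2^{2g-2}$ disjoint transpositions, and we write $\delta_0=\delta_0'+2\dr$ accordingly. Over curves of compact type the cover is \'etale. Let $\delta$ be the total boundary class of $\overline{\mathbf M}_{g,2}$, and $\delta_{1:\emptyset}$ the class of unmarked elliptic tails. The formula for $K_{\mm_{g,2}}$ (see \cite{HM}, \cite{Lo}) and the Hurwitz formula give
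\begin{equation}\label{can}
K\geq13\lambda+\psi-2\delta-\delta_{1:\emptyset}-\delta_{0:2}+\dr,
\end{equation}
in the sense that the difference is effective.

\subsection{The universal curve}
Let $\bU_g\subset\bS_g$ be the open substack of pointed curves which are smooth, or have exactly one node and lie in $\Delta_0\cup\Delta_{0:2}$. Let $f:\mathcal X\to\bU_g$ be the family of unpointed stable models, blown up at the nodes over $\Dr$ as in \cite[\S1.1]{FL}. It has an exceptional divisor $\mathcal E$ and two sections $\Sigma_x,\Sigma_y$, which meet over $\Delta_{0:2}$. It also carries a line bundle $\cP$ with
$$\cP^{\otimes2}\cong\OO_{\mathcal X}(-\Sigma_x-\Sigma_y-\mathcal E).$$
(Strictly speaking $\cP$ exists on a $\mu_2$-gerbe, which does not affect rational classes.) We set $\xi:=\cP(\Sigma_x)$ and $\vartheta:=-\frac12\langle\xi,\xi\rangle$.

\begin{proposition}\label{pairings}
The following relations hold in $\Pic(\bU_g)$:
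$$\langle\cP,\cP\rangle=-\frac\psi4+\delta_{0:2}-\frac{\dr}2,\qquad
\langle\cP,\omega_f\rangle=-\frac\psi2+\delta_{0:2},\qquad
\vartheta=\frac\psi8+\frac{\dr}4.$$
\end{proposition}
\begin{proof}
We have $\langle\Sigma_x,\Sigma_y\rangle=\delta_{0:2}$ and $\langle\Sigma_x,\omega_f\rangle=-\langle\Sigma_x,\Sigma_x\rangle=\psi_x-\delta_{0:2}$, and likewise for $y$. The divisor $\mathcal E$ is orthogonal to both sections and to $\omega_f$, and $\langle\mathcal E,\mathcal E\rangle=-2\dr$. Now use bilinearity.
\end{proof}

\subsection{A criterion for general type}
The divisors in $\bS_g-\bU_g$ can be controlled with pencils, in the manner of \cite{FP} and \cite[\S1.2]{FL}. For $g=15$ we denote by $\mathfrak H$ the pull-back of the Hurwitz divisor of \cite{HM}, scaled so that
$$\mathfrak H\equiv\tfrac{27}4\lambda-\delta_0-\cdots-21\delta_7.$$

\begin{proposition}\label{criterion}
Suppose that $\bU_g$ carries an effective divisor
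$$D\equiv a\lambda-2\delta_0+c\,\dr+d\,\psi-e\,\delta_{0:2}\quad\text{with}\quad a<13,\ c\leq1,\ d\leq1,\ e\geq3.$$
Assume either that $4\leq g\leq13$, or that $g=15$ and $D-\frac6{13}\mathfrak H$ is effective. Then $\rr_{g,2}$ is of general type.
\end{proposition}
\begin{proof}
The classes $\dr$, $\psi$ and $\delta_{0:2}$ are effective, so we may assume that $c=d=1$ and $e=3$. The closure of $D$ has class
$$\overline D\equiv a\lambda-2\delta_0+\dr+\psi-3\delta_{0:2}-\sum b_\Gamma[\Gamma],$$
where $\Gamma$ runs through the prime divisors in $\bS_g-\bU_g$. A general point of $\Gamma$ is a union $Y\cup Y'$ of two smooth curves, where $Y$ has genus $1\leq i\leq g/2$ and carries $k\leq2$ of the marked points.

We place $Y$ in a Lefschetz pencil on a rational surface, with the node and the $k$ marked points among the base points. For $i=1,\dots,7$ we use respectively plane cubics, curves of type $(2,3)$ on a quadric, plane quartics, curves of type $(3,3)$, $5$-nodal sextics, $4$-nodal sextics and $8$-nodal septics. All fibres are irreducible, and the number of singular ones is
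$$n_i=12,\ 20,\ 27,\ 34,\ 40,\ 47,\ 52.$$
We lift this pencil to a curve $B\subset\Gamma$, keeping $Y'$ and its square root fixed. If $k\geq1$ we take all $2^{2i}$ square roots on $Y$; these are permuted transitively by moving a marked point. If $k=0$ we take either the trivial bundle or all points of order $2$, according to $\Gamma$. After dividing by the degree of $B$ over the pencil, we have
$$B\cdot\lambda=i,\quad B\cdot\delta_0=n_i,\quad B\cdot\psi=k,\quad B\cdot\Gamma=-1,\quad B\cdot\dr=\epsilon n_i,$$
where $\epsilon=\frac14$ if $k\geq1$, and $\epsilon\leq2^{2i-2}/(2^{2i}-1)$ if $k=0$. The curve $B$ meets no other boundary divisor. Each of its components passes through a general point of $\Gamma$, so $B\cdot\overline D\geq0$. Moreover
$$b_\Gamma\geq(2-\epsilon)n_i-13i-k+B\cdot\overline D.$$
This gives $b_\Gamma\geq6$ for $i=1$ and $b_\Gamma>2$ for $2\leq i\leq6$. If $i=7$, then $g=15$ and $B\cdot\overline D\geq\frac6{13}B\cdot\mathfrak H=\frac{15}2$, so again $b_\Gamma>2$.

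By (\ref{can}), the class $K-(13-a)\lambda$ is effective. A general fibre of $\bS_g\to\mm_g$ is an \'etale cover of $C\times C$, on which $K$ is the pull-back of the big class $K_{C\times C}-\Delta$, where $\Delta$ is the diagonal. Since $\lambda$ is big on $\mm_g$, the class $K+m\lambda$ is big for $m\gg0$. Therefore $K$ is big.
\end{proof}

\section{A non-abelian Brill--Noether divisor in genus $11$}

We recall some results of Mukai \cite{M1}, \cite{M2}. Let $(S,H)$ be a very general polarized $K3$ surface of genus $11$, so that $\Pic(S)$ is generated by $H$ and $H^2=20$.

\begin{enumerate}
\item[(a)] The moduli space $\widehat S$ of stable sheaves with Mukai vector $\mathbf e=(2,H,5)$ is a $K3$ surface of Picard number one, with a polarization $\widehat H$ of genus $11$. Each $E\in\widehat S$ is a slope stable bundle with $h^0(E)=7$ and $h^1(E)=0$. The universal bundle induces an equivalence $\Phi:D^b(S)\to D^b(\widehat S)$, with $\Phi(F)|_E=R\mathrm{Hom}(E,F)$.
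\item[(b)] For general $C\in|H|$, restriction is an isomorphism $\widehat S\cong M_C$, under which the determinant polarization corresponds to $\widehat H$.
\item[(c)] The map sending $(S,H,C)$ to $[C]\in\cM_{11}$ is birational.
\end{enumerate}
For general $C$, the scheme structure of $M_C$ as a Lagrangian degeneracy locus is smooth \cite{T}. We shall also use that $\widehat S\not\cong S$, see \cite{HLOY}.

A pencil in $|H|$ has $\lambda=12$ and $\delta_0=84$. The ramification divisor of the map in (c) therefore has degree $-12-(13\cdot12-2\cdot84)=0$ on it. It follows that this map is \'etale at all members of $|H|$ with at most one node. In particular the general nodal member is a general point of $\Delta_0$.

\subsection{Dimension estimates}

\begin{lemma}\label{dim3}
Outside a subset of codimension at least $2$ in $\cM_{11}$, the curve $C$ has no $\mathfrak g^1_5$, $\mathfrak g^2_8$ or $\mathfrak g^3_{10}$, the variety $W^1_7(C)$ is a curve, $W^2_9(C)$ is finite, and $M_C$ is projective of dimension at most $3$.
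\end{lemma}
\begin{proof}
Curves with a linear series of Brill--Noether number at most $-2$ have codimension at least $2$ by \cite{EH}. The space of all $\mathfrak g^1_7$'s is irreducible of dimension $31$, and the birational $\mathfrak g^2_9$'s depend on $29$ parameters \cite[Ch.~XXI]{ACG}. Triple covers of plane cubics have higher codimension. This proves the assertions on linear series. As there is no $\mathfrak g^3_{10}$, a semistable bundle with determinant $\omega_C$ and $7$ sections is stable, so $M_C$ is projective.

Let $P\subset M_C$ be the locus of bundles having a line subbundle $A$ with $h^0(A)\geq2$. We claim that every complete curve $T\subset M_C$ meets $P$. If not, the determinant gives a finite map $G(2,H^0(E))\to|\omega_C|=\PP^{10}$ for each $E\in T$, and this forces $h^0(E)=7$. After a finite base change there is a universal bundle on $C\times T$ with determinant $\omega_C$. Its direct image $W$ has negative degree, since $(\det W)^{-2}$ is the ample determinant line bundle. So the Pl\"ucker class on the $11$-fold $G(2,W)$ has non-zero top self-intersection. But this class is pulled back from $\PP^{10}$, a contradiction. Thus $\dim M_C\leq\dim P+1$.

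A bundle $E\in P$ is given by $A$ and by an extension class in $\PP H^0(\omega_C^2\otimes A^{-2})^\vee$. The coboundary map is the quadratic form which this class induces on $H^0(\omega_C\otimes A^{-1})$, and it has rank at most $h^0(A)+h^1(A)-7$. Since $\deg A\leq9$, the bundle $A$ lies in $W^1_6$, $W^1_7$ or $W^2_9$. Recall that a quadric of rank at most $4$ containing a curve of degree $n$ produces a pencil of degree at most $n/2$.

If $A\in W^2_9$, then the residual $\mathfrak g^3_{11}$ lies on no quadric, and the admissible extension classes form a $\PP^1$. If $A\in W^1_7$, they form a $\PP^q$, where $q$ is the number of independent quadrics containing the residual $\mathfrak g^4_{13}$. If $C$ has no $\mathfrak g^1_6$, then $q\leq1$, because a pencil of quadrics has a singular member. In this case $\dim P\leq2$, as required.

It remains to treat a general point $(C,A)$ of the irreducible space of $\mathfrak g^1_6$'s. The residual curve in $\PP^5$ lies on exactly three quadrics, which cut out a smooth surface. Indeed, this is an open condition. It holds for $C\in|A+B|$ on a $K3$ surface with Picard lattice given by $A^2=0$, $A\cdot B=6$, $B^2=8$, embedded by $|B|$. For $E\in M_C$, the base point free pencil trick gives
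$$14\leq h^0(E\otimes A^{-1})+h^0(E\otimes A)=2h^0(E\otimes A^{-1})+12,$$
so $A$ is a subsheaf of $E$. If it is saturated, then the quadratic form has rank $1$, and $E$ is determined by a point of the surface. Otherwise the saturation lies in $W^2_9$, or equals $A(p)$ for some $p\in C$. In the latter case $q=0$, since no quadric of the net is singular at $p$. Hence $\dim M_C\leq2$.
\end{proof}

Let $C$ be as in Lemma \ref{dim3}, or else a general irreducible one-nodal curve. Let $E$ be a rank $2$ bundle with determinant $\omega_C$ and $h^0(E)\geq7$. If $N$ is a saturated subsheaf or a torsion-free quotient of $E$, of rank $1$ and degree $d+1$, then $7\leq h^0(N)+h^1(N)$, that is,
\begin{equation}\label{ineqN}
2h^0(N)\geq d-2.
\end{equation}
We call $\eta\in\Pic^{-1}(C)$ \emph{special} if $\eta^{-1}$ has colength $d$ in a torsion-free sheaf $N$ such that one of the following holds:
\begin{itemize}
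\item $d\leq2$ and $H^0(N\otimes\eta^{-1})\neq0$;
\item $3\leq d\leq9$ and $N$ satisfies (\ref{ineqN}).
\end{itemize}
Special bundles form a set of dimension at most $9$. Indeed, the invertible subsheaves of colength $d$ of a given sheaf depend on at most $d$ parameters. The first case thus gives dimension at most $6$. In the second case $N$ depends on $d+1$ parameters for $d=3,4$, on at most one for $d=5,6$, and on none for $d=8$, while $d=7,9$ cannot occur.

\begin{lemma}\label{dim8}
Let $E\in M_C$ with $C$ as in Lemma \ref{dim3}, or let $E$ be the restriction of a point of $\widehat S$ to a general nodal $C\in|H|$. Then the pairs $(\eta,[s])$, with $\eta$ not special and $0\neq s\in H^0(E\otimes\eta)$, form a family of dimension at most $8$.
\end{lemma}
\begin{proof}
Let $N\subset E$ be the saturation of $s:\eta^{-1}\to E$, and write $\deg N=d+1$. In the first case $d\leq8$ by stability. In the second case we claim that $h^0(N)\leq2$. Otherwise three sections would lift to $S$, where their wedge products are multiples of the equation of $C$. Two independent sections would then have zero wedge product, contradicting stability on $S$. So $d\leq6$ by (\ref{ineqN}).

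Since $\eta$ is not special, in both cases $d\leq2$ and $H^0(N\otimes\eta^{-1})=0$. This space is the kernel of $s\wedge-:H^0(E\otimes\eta^{-1})\to H^0(\omega_C)$. Dually, the map $H^1(\OO_C)\to H^1(E\otimes\eta)$ is surjective. The space of pairs is therefore smooth of dimension $11+\chi(E\otimes\eta)-1=8$.
\end{proof}

For general $C$, the triples $(E,\eta,[s])$ with $E\in M_C$ and $\eta$ not special form a scheme of the expected dimension $10$. We define $\cZ$ by pushing forward its fundamental cycle and taking the closure in $\bJ$. Its support over a general $C$ lies in the closed set described in the Introduction.

The two lemmas show that, outside a subset of codimension $2$ of $\bJ$, the sheaf $\eta$ is invertible and not special, and that for smooth $C$ there are only finitely many pairs $(E,[s])$ over $[C,\eta]$. We denote by $\bJ^\circ\subset\bJ|_{\mathbf M_{11}}$ an open set with these properties whose complement has codimension at least $2$.

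\subsection{The class of $\cZ$}
We set $\zeta:=-10\langle\eta,\eta\rangle-\langle\eta,\omega\rangle$. This class is unchanged when $\eta$ is twisted by a line bundle from the base. It is defined on all of $\bJ$ by the Riemann--Roch formula
$$\zeta=20\lambda-9c_1(Rf_*\eta)-11c_1\bigl(Rf_*(\eta\otimes\omega)\bigr).$$
The classes $\lambda$ and $\zeta$ form a basis of the rational Picard group of the universal Picard variety \cite{MV}, and the boundary of $\bJ$ is irreducible. We can therefore write
$$\cZ\equiv a\lambda-b\delta_0+c\,\zeta.$$

\begin{proposition}\label{k3}
We have $c=1$ and $a-7b\leq-6$.
\end{proposition}
\begin{proof}
Let $M\to|H|$ be the moduli space of sheaves $F=\omega_C\otimes\eta$ on $S$, with Mukai vector $\mathbf v=(0,H,9)$. Outside codimension $2$ it maps to $\bJ$. If $h$ is the hyperplane class of $|H|$, then $\lambda=12h$, $\delta_0=84h$ and $\langle\omega,\omega\rangle=60h$.

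Take a general complete curve $B\to M$ with a universal sheaf $\mathcal F$. Since $\mathrm{Hom}(E,F)=H^0(E\otimes\eta)$, Lemmas \ref{dim3} and \ref{dim8} show that only finitely many triples with $E\in\widehat S$ lie over $B$. By Porteous' formula their number is $c_3(-\Phi(\mathcal F))$, computed on $\widehat S\times B$.

Write $\ch(\mathcal F)\sqrt{\mathrm{td}_S}=\mathbf v+\mathbf w\cdot[\mathrm{pt}]$, and let $\mathbf v',\mathbf w'$ be the corresponding vectors for $-\Phi(\mathcal F)$. The class $c_3$ of a virtual bundle of rank $2$ is invariant under twisting. As $\langle\mathbf v,\mathbf v\rangle=20$ for the Mukai pairing, we may assume that $\mathbf v'=(2,0,-5)$. Since $\Phi$ is an isometry and $w_0'=\langle\mathbf w,\mathbf e\rangle$, we get
$$c_3=7w_0'+2(w_2'-w_0')=10w_0'-\langle\mathbf w',\mathbf v'\rangle=\langle\mathbf w,10\mathbf e-\mathbf v\rangle=9\,w_1\cdot H-41w_0-20w_2.$$
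Grothendieck--Riemann--Roch for the support of $\mathcal F$ gives
$$w_0=h,\qquad w_1\cdot H=21h+\langle\eta,\omega\rangle,\qquad w_0+w_2=12h+\tfrac12\bigl(\langle\eta,\eta\rangle+\langle\eta,\omega\rangle\bigr).$$
Hence the triples define an effective divisor of class $\zeta-72h$ on $M$. It agrees with the pull-back of $\cZ$ over the general member of $|H|$. That pull-back has no vertical components, because the map in (c) is \'etale. The difference is thus a non-negative multiple of $h$, so $c=1$ and $12a-84b\leq-72$.
\end{proof}

\begin{proposition}\label{flips}
We have $a\leq85$.
\end{proposition}
\begin{proof}
For $[C,\eta]\in\bJ^\circ$ we set $L:=\omega_C\otimes\eta$ and $\Lambda:=\omega_C\otimes\eta^2$, of degrees $19$ and $18$. We use the spaces $\mathsf M_0,\mathsf M_1,\mathsf M_2$ of \cite{Th}, formed relatively over $\bJ^\circ$. The space $\mathsf M_d$ is smooth and projective of dimension $27$. It classifies rank $2$ bundles $G$ with determinant $\Lambda$ together with a section $s$, such that $s$ has at most $d$ zeros and $G$ has no quotient line bundle of degree at most $d$. On the symmetric product $C_d$ consider the bundles with fibres
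$$V_d=H^0(L(-D)),\qquad R_d=H^0(L^2(-2D)),\qquad T_d=H^0(\Lambda(-D)|_D),$$
of ranks $9-d$, $28-2d$ and $d$. Then $\mathsf M_0=\PP(R_0^\vee)$, and $\mathsf M_d$ arises from $\mathsf M_{d-1}$ by the flip which replaces $\PP(T_d)$ by $\PP(R_d^\vee)$.

\emph{Step 1: the degeneracy locus.} Put $E=G\otimes\eta^{-1}$, and let $Y\subset\mathsf M_2$ be the Lagrangian degeneracy scheme $h^0(E)\geq7$, of expected codimension $28$ (see \cite{M3}). If a bundle $E$ in $Y$ were not stable, it would have a quotient $\eta^{-1}(D)$ with $D$ effective and $3\leq\deg D\leq9$. By (\ref{ineqN}), $\eta$ would be special. For the same reason, if $E\in M_C$ then a non-zero section of $E\otimes\eta$ has at most two zeros. Thus $Y$ is precisely the scheme of triples $(E,\eta,[s])$ with $E\in M_C$.

In particular $Y$ is finite over $\bJ^\circ$ and does not dominate it, so it has the expected codimension. Its push-forward is $\cZ$ plus an effective divisor coming from $\cM_{11}$. It suffices to show that the $\lambda$-coefficient of this push-forward is $85$.

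\emph{Step 2: crossing the walls.} The class of $Y$ is a universal polynomial in the Chern classes of $Rf_*E$, where $E$ is normalized to have determinant $\omega$. At the $d$-th wall the polystable pairs are $\OO_C(D)\oplus\Lambda(-D)$, with $\mathbb C^*$ acting on the second summand with weight $-t$. The normal spaces $R_d^\vee$ and $T_d$ have weights $t$ and $-t$. By \cite{HT}, the universal class restricts to the Schur polynomial
$$\tau_d=2^7s_{(7,6,\dots,1)}\bigl(\tfrac t2-v_1,\dots,\tfrac t2-v_{9-d}\bigr),$$
where the $v_j$ are the Chern roots of $V_d$. We may compute degrees over complete curves in $\bJ^\circ$, since these separate $\lambda$ and $\zeta$. The wall-crossing formula for $\mathbb C^*$-quotients \cite{K} then expresses the push-forward of $[Y]$ as
$$\sum_{d=0}^2\int_{\cC_d}\mathop{\mathrm{Res}}_{t=0}\frac{\tau_d}{c_{\mathrm{top}}(R_d^\vee\otimes t)\,c_{\mathrm{top}}(T_d\otimes t^{-1})},$$
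where $\cC_d$ is the relative symmetric product. We have
$$\tau_0=6435\bigl(t^{28}-\tfrac{56}9c_1(V_0)t^{27}\bigr),\quad\tau_1=2^7\prod_{i<j}(t-v_i-v_j),\quad\tau_2=\prod_{i\leq j}(t-v_i-v_j).$$
Write $V=V_0$ and $R=R_0$. The sum becomes
\begin{equation}\label{sum}
6435\,c_1(R)-40040\,c_1(V)-128\int_{\cC}c_2(\cA_1)-\int_{\cC_2}c_3(\cA_2),
\end{equation}
where $\cA_1=\wedge^2V_1-R_1-T_1$ and $\cA_2=\Sym^2V_2-R_2-T_2$.

\emph{Step 3: evaluation.} The expression (\ref{sum}) is a universal combination of $\lambda$, $\langle\eta,\eta\rangle$ and $\langle\eta,\omega\rangle$. To find its first coefficient we set the other two classes to zero and $\lambda$ to $1$. Then $c_1(V)=1$ and $c_1(R)=13$. On $\cC$ we have $L^2=L\omega=\omega^2=12$, $\lambda L=19$ and $\lambda\omega=20$. We write $p_j=j!\ch_j$.

For $d=1$ we have $\cA_1=\wedge^2V-R-V\otimes L+L^2+L^2\otimes\omega$. Therefore
$$p_1=-6\lambda-5L+\omega,\qquad p_1^2=1092,\qquad p_2=-38+48=10,\qquad c_2(\cA_1)=541.$$

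For $d=2$ we pull back to the fibre square of $\cC$, whose diagonal satisfies $\Delta^2=-\omega_1\Delta$. Omitting tensor signs,
\begin{align*}
\cA_2={}&\Sym^2V-R-V\bigl(L_1+L_2(-\Delta)\bigr)+L_1L_2(-\Delta)\\
&+L_1^2-L_1^2(-\Delta)+L_1^2\omega_1+L_2^2\omega_2(-2\Delta).
\end{align*}
It follows that
\begin{align*}
p_1={}&-5\lambda+(\omega_1-6L_1)+(\omega_2-6L_2)+7\Delta,\\
p_2={}&-2\lambda(L_1+L_2-\Delta)+\sum_{i=1}^2\bigl((2L_i+\omega_i)^2-8L_i^2\bigr)+2L_1L_2+(10L_1+\omega_1)\Delta,\\
p_3={}&-3\lambda(L_2-\Delta)^2-9(L_2-\Delta)^3+(L_1+L_2-\Delta)^3\\
&-(2L_1-\Delta)^3+(2L_2+\omega_2-2\Delta)^3.
\end{align*}
We expand $p_1p_2$ and $p_3$ along the displayed summands. We split $p_1^3$ into the terms containing $\lambda$, the remaining terms containing $\Delta$, and the rest. This gives
\begin{align*}
p_1^3&=-210900+46956-169200=-333144,\\
p_1p_2&=5956-2088-8002-3294=-7428,\\
p_3&=174+12(63+95+19-98)=1122.
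\end{align*}
Hence $\int_{\cC_2}c_3(\cA_2)=\frac1{12}(p_1^3-3p_1p_2+2p_3)=-25718$. The $\lambda$-coefficient of (\ref{sum}) is
$$43615-69248+25718=85.\qedhere$$
\end{proof}

\subsection{Transversality}
When $x=y$, the square roots of $\OO_C(-x-y)$ are the bundles $\eta_0(-x)$ with $\eta_0^2=\OO_C$. So the next statement shows that $\cZ$ does not contain the image of $\cR_{11,2}$.

\begin{proposition}\label{transv}
For a very general curve $C$ of genus $11$ there exist $\eta_0\in\Pic^0(C)[2]$ and $x\in C$ such that $H^0(C,E\otimes\eta_0(-x))=0$ for all $E\in M_C$.
\end{proposition}
\begin{proof}
Each $E\in M_C$ has a theta divisor in $|2\Theta|$ by \cite{R}. No member of $|2\Theta|$ contains all $2$-torsion points, because the system is base point free and the theta group acts irreducibly on its sections. We can thus choose $\eta_0$ such that
$$\widehat C:=\{E\in\widehat S:H^0(C,E\otimes\eta_0)\neq0\}$$
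is a divisor. By (b) it belongs to $|\widehat H|$, so it is integral of arithmetic genus $11$. The transform $\widehat F=\Phi(\omega_C\otimes\eta_0)[1]$ is a torsion-free sheaf of rank $1$ on $\widehat C$. By Serre duality on $C$, it is isomorphic to its dual twisted by a fixed line bundle from $\widehat S$. As $C$ moves in $|H|$, these sheaves form an $11$-dimensional family, since $\Phi$ is an equivalence.

We claim that $\widehat C$ is smooth. Curves of geometric genus $g'\leq10$ on $\widehat S$ move in families of dimension at most $g'$. On such a curve only finitely many invertible sheaves are self-dual. The non-invertible sheaves of given degree form a variety of dimension at most $10$ \cite{AIK}. If $\widehat F$ and $\widehat F\otimes\alpha$ are both self-dual, then $\alpha^2$ is trivial on the normalization. So the self-dual sheaves on this curve form a family of dimension at most $10-g'$. Singular curves therefore account for at most $10$ parameters, which proves the claim. In particular $h^0(E\otimes\eta_0)=1$ for every $E\in\widehat C$.

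Suppose that the proposition fails. Then the zero divisor $D_E$ of the section of $E\otimes\eta_0$ varies with $E\in\widehat C$. Since $h^0(\OO_C(D_E))\leq h^0(E\otimes\eta_0)=1$, its linear equivalence class varies too, and we obtain a non-constant map $\widehat C\to J(C)$. The Jacobian $J(C)$ is simple, and by \cite{BP} every curve of geometric genus $11$ on it is birational to $C$. Hence $\widehat C\cong C$. Now (c) implies that $\widehat S\cong S$, a contradiction.
\end{proof}

\noindent\emph{Proof of Theorem \ref{classZ}.} The first assertion follows from Proposition \ref{transv}. By Propositions \ref{k3} and \ref{flips},
$$85\lambda-13\delta_0+\zeta-[\cZ]=(85-a)\lambda-(13-b)\delta_0,\qquad85-a\geq\max\{0,7(13-b)\}.$$
This class is effective, because $\lambda$, $\delta_0$ and the Brill--Noether class $7\lambda-\delta_0$ are effective on $\widetilde{\mathbf M}_{11}$. \hfill$\Box$

\section{Koszul divisors on $\rr_{g,2}$}

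We first apply two constructions of \cite{FL} to the bundle $\xi$ of Section 1. When $x=y$ this bundle is $2$-torsion, so generic non-degeneracy follows from the \'etale case.

\begin{proposition}\label{theta}
For $g=2i+1$, the following class is effective on $\bU_g$:
$$\mathfrak D_g:=(3i+1)\lambda-\frac i2\delta_0+\frac{2i-1}4\Bigl(\dr+\frac\psi2\Bigr).$$
\end{proposition}
\begin{proof}
Let $Q$ be the dual of the kernel of $f^*f_*\omega_f\to\omega_f$. The bundle $\wedge^iQ\otimes\xi$ has slope $g-1$ on the fibres of $f$, and by \cite[Theorem 0.2]{FL} it has no cohomology on the general one. So $-c_1(Rf_*(\wedge^iQ\otimes\xi))$ is effective. By Grothendieck--Riemann--Roch this class equals
$$-c_1(Rf_*\wedge^iQ)+\binom{2i}i\vartheta=\frac1{2i-1}\binom{2i}i\Bigl((3i+1)\lambda-\frac i2\delta_0+(2i-1)\vartheta\Bigr).$$
This is the formula of \emph{loc.\ cit.} with $\dr/4$ replaced by $\vartheta$. We conclude by Proposition \ref{pairings}.
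\end{proof}

The Prym--Green Conjecture for $g=12$ and $g=14$, namely that $K_{g/2-3,2}(C,\omega_C\otimes\eta)=0$ for general $[C,\eta]\in\cR_g$, is verified in \cite{CEFS}.

\begin{proposition}\label{pg}
The class $13\lambda-2\delta_0+\dr+\frac12\psi$ is effective on $\bU_{12}$.
\end{proposition}
\begin{proof}
We first remove $\Delta_{0:2}$. The bundle $L=\omega_f\otimes\xi$ is non-special and globally generated on the fibres, unless a relation derived from $\xi^2=\OO(x-y-\mathcal E)$ gives a pencil of degree at most $5$ on the normalization of the stable model. This happens in codimension at least $2$, and we discard that locus.

Set $\cN_k=f_*L^k$ and consider the Koszul complex with terms $\wedge^{5-k}\cN_1\otimes\cN_k$, for $0\leq k\leq5$. On each fibre, a general pencil in $H^0(L)$ gives an exact sequence $0\to L^{-1}\to M_L\to\OO^{\oplus9}\to0$ for the kernel $M_L$ of the evaluation map. Hence $H^1(\wedge^jM_L\otimes L^k)=0$ for $k\geq2$. The complex is therefore fibrewise exact except at $k=1,2$. Its Euler characteristic is zero, and it is generically exact by \cite{CEFS}. Its determinant thus defines an effective divisor, of class $\sum(-1)^kc_1(\wedge^{5-k}\cN_1\otimes\cN_k)$.

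For $k\geq1$ the bundle $\cN_k$ has rank $11(2k-1)$ and
$$c_1(\cN_k)=\lambda+\binom k2(12\lambda-\delta_0)-k^2\vartheta+\frac{k(2k-1)}2\langle\xi,\omega_f\rangle.$$
As in \cite[Theorem 0.6]{FL}, the alternating sum equals $28(13\lambda-2\delta_0+4\vartheta)$.

Finally, each component of $\Delta_{0:2}$ is swept out by curves obtained by moving the rational tail along a fixed $C$. On these curves $\lambda=\delta_0=\dr=\psi=0$ and $\delta_{0:2}<0$. So these components appear with non-positive coefficients in the class of the closure of our divisor.
\end{proof}

Next we restrict divisors from $\rr_{g+1}$. A divisor may contain $\Dr$ with an unknown multiplicity, and the parameter $t$ below allows for this. We use the notation of \cite{FL} for the boundary of $\rr_{g+1}$.

\begin{proposition}\label{restr}
Suppose that $a\leq13$ and that $a\lambda-2(\delta_0'+\delta_0'')-3\dr$ is effective on the locus in $\rr_{g+1}$ where the stable model is irreducible. Then for some $0<t\leq\frac12$ the following class is effective on $\bU_g$:
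$$\mathfrak E:=ta\lambda-2t\delta_0+\Bigl(\frac{5t}2-\frac34\Bigr)\dr+\Bigl(\frac38+\frac{3t}4\Bigr)\psi-3\delta_{0:2}.$$
\end{proposition}
\begin{proof}
Removing boundary components and taking the closure, we obtain an effective divisor
$$D\equiv a\lambda-b'\delta_0'-b''\delta_0''-r\dr-b_1\delta_1-b_{1:g}\delta_{1:g}-\cdots$$
on $\rr_{g+1}$ which contains no boundary divisor, with $b',b''\geq2$ and $r\geq3$. Pencils of plane cubics, taken with their three points of order $2$, sweep out $\Delta_1$ and $\Delta_{1:g}$. They give
$$b_1\geq4b''+4r-a,\qquad b_{1:g}\geq4b'+4r-a.$$
So both coefficients exceed $4r-6$.

Under the gluing map $\bU_g\to\Dr$, the classes $\lambda$, $\delta_0'$, $\delta_0''$ and $\dr$ pull back to $\lambda$, $\delta_0'$, $0$ and $\dr-\frac12\psi$. The classes $\delta_1$ and $\delta_{1:g}$ pull back to the two components of $\delta_{0:2}$, and the remaining boundary classes to $0$. Hence
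$$a\lambda-2\delta_0+(4-r)\dr+\tfrac r2\psi-(4r-6)\delta_{0:2}$$
is effective. We multiply by $t=3/(4r-6)$ and use that $tr=\frac34+\frac32t$.
\end{proof}

\section{The Kodaira dimension of $\rr_{g,2}$}

By \cite{Bu1} and \cite{Bu2}, it remains to verify the hypothesis of Proposition \ref{criterion} for $g=11,12,13,15$.

\medskip
\noindent\emph{Proof of Theorem \ref{main} for $g=11$.} The direct image of $\cP$ on the stable model defines a map $\bU_{11}\to\bJ$. By Theorem \ref{classZ} and Proposition \ref{pairings}, the class
$$\mathfrak Z:=85\lambda-13\delta_0+5\dr+3\psi-11\delta_{0:2}$$
is effective on $\bU_{11}$. By Proposition \ref{theta}, so is
$$\mathfrak D_{11}=16\lambda-\tfrac52\delta_0+\tfrac94\dr+\tfrac98\psi.$$
Logan's divisor $\{h^0(6x+5y)\geq2\}$ has class $-\lambda+21\psi_x+15\psi_y-66\delta_{0:2}$, see \cite{Lo}. By symmetry, $\mathfrak L:=-\lambda+18\psi-66\delta_{0:2}$ is effective. Now
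$$\frac8{65}\mathfrak Z+\frac4{25}\mathfrak D_{11}+\frac1{40}\mathfrak L=\Bigl(13-\frac9{2600}\Bigr)\lambda-2\delta_0+\frac{317}{325}\dr+\frac{1299}{1300}\psi-\frac{781}{260}\delta_{0:2},$$
and Proposition \ref{criterion} applies. \hfill$\Box$

\medskip
\noindent\emph{Proof of Theorem \ref{main} for $g=12$.} The canonical class of $\rr_{13}$ is big \cite{FJP}, so Proposition \ref{restr} applies with some $a<13$. Adding to $\mathfrak E$ the class of Proposition \ref{pg} multiplied by $1-t$, we get the effective class
$$\bigl(13-t(13-a)\bigr)\lambda-2\delta_0+\Bigl(\frac14+\frac{3t}2\Bigr)\dr+\Bigl(\frac78+\frac t4\Bigr)\psi-3\delta_{0:2}.$$
Since $0<t\leq\frac12$, Proposition \ref{criterion} applies. \hfill$\Box$

\medskip
\noindent\emph{Proof of Theorem \ref{main} for $g=13,15$.} Let $s\lambda-\delta_0$ be the pull-back to $\bU_g$ of an effective class on $\mm_g$, and let $\mathfrak E$ be as in Proposition \ref{restr}. Set
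$$u:=\frac54-\frac{3t}2,\qquad w:=2-2t-\frac{g-1}{g-2}\,u.$$
Then
$$\mathfrak E+\frac{4u}{g-2}\mathfrak D_g+w(s\lambda-\delta_0)=a'\lambda-2\delta_0+\Bigl(\frac12+t\Bigr)\dr+\psi-3\delta_{0:2},$$
where $a'=ta+\frac{6g-2}{g-2}u+sw$.

For $g=13$ we have $w=(7-4t)/11>0$. The Prym--Green divisor on $\rr_{14}$ allows us to take $a=90/7$, by \cite[Theorem 0.6]{FL} and \cite{CEFS}. By \cite{FJP}, there is an effective divisor on $\mm_{13}$ of slope $s<6+\frac{10}{13}$. We find
$$a'<\frac{1851}{143}+\frac{32}{1001}\,t<13.$$

For $g=15$ we have $w=(17-10t)/26\geq\frac6{13}$. The canonical class of $\rr_{16}$ is big \cite[Theorems 6 and 7]{F}, so we can take $a<13$. We use the divisor $\mathfrak H$, for which $s=27/4$, and find
$$a'<\frac{103}8+\frac t4\leq13.$$
In both cases Proposition \ref{criterion} applies. \hfill$\Box$

\begin{thebibliography}{HLOY}
\bibitem[AIK]{AIK} A. Altman, A. Iarrobino, S. Kleiman, \emph{Irreducibility of the compactified Jacobian}, in: Real and complex singularities (Oslo 1976), 1--12.
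\bibitem[ACG]{ACG} E. Arbarello, M. Cornalba, P. Griffiths, \emph{Geometry of algebraic curves II}, Springer, 2011.
\bibitem[BP]{BP} F. Bardelli, G. P. Pirola, \emph{Curves of genus $g$ lying on a $g$-dimensional Jacobian variety}, Invent. Math. 95 (1989).
\bibitem[Br]{Br} G. Bruns, \emph{$\rr_{15}$ is of general type}, Algebra Number Theory 10 (2016).
\bibitem[Bu1]{Bu1} A. Bud, \emph{The birational geometry of $\rr_{g,2}$ and Prym-canonical divisorial strata}, arXiv:2104.01718.
\bibitem[Bu2]{Bu2} A. Bud, \emph{The class of the Prym--Brill--Noether divisor}, arXiv:2409.13034.
\bibitem[CEFS]{CEFS} A. Chiodo, D. Eisenbud, G. Farkas, F.-O. Schreyer, \emph{Syzygies of torsion bundles and the geometry of the level $\ell$ modular variety over $\mm_g$}, Invent. Math. 194 (2013).
\bibitem[EH]{EH} D. Eisenbud, J. Harris, \emph{Irreducibility of some families of linear series with Brill--Noether number $-1$}, Ann. Sci. \'Ec. Norm. Sup. 22 (1989).
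\bibitem[F]{F} G. Farkas, \emph{Non-abelian Brill--Noether divisors and the Kodaira dimension of $\mm_{19}$ and $\mm_{20}$}, arXiv:2612.45211.
\bibitem[FJP]{FJP} G. Farkas, D. Jensen, S. Payne, \emph{The non-abelian Brill--Noether divisor on $\mm_{13}$ and the Kodaira dimension of $\rr_{13}$}, Geom. Topol. 28 (2024).
\bibitem[FL]{FL} G. Farkas, K. Ludwig, \emph{The Kodaira dimension of the moduli space of Prym varieties}, J. Eur. Math. Soc. 12 (2010), 755--795.
\bibitem[FP]{FP} G. Farkas, M. Popa, \emph{Effective divisors on $\mm_g$, curves on $K3$ surfaces, and the slope conjecture}, J. Algebraic Geom. 14 (2005).
\bibitem[FV]{FV} G. Farkas, A. Verra, \emph{The uniruledness of the Prym moduli space of genus $9$}, arXiv:2310.09084.
\bibitem[HM]{HM} J. Harris, D. Mumford, \emph{On the Kodaira dimension of the moduli space of curves}, Invent. Math. 67 (1982).
\bibitem[HT]{HT} J. Harris, L. Tu, \emph{On symmetric and skew-symmetric determinantal varieties}, Topology 23 (1984).
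\bibitem[HLOY]{HLOY} S. Hosono, B. Lian, K. Oguiso, S.-T. Yau, \emph{Fourier--Mukai partners of a $K3$ surface of Picard number one}, Contemp. Math. 322 (2003).
\bibitem[K]{K} J. Kalkman, \emph{Cohomology rings of symplectic quotients}, J. Reine Angew. Math. 458 (1995).
\bibitem[Lo]{Lo} A. Logan, \emph{The Kodaira dimension of moduli spaces of curves with marked points}, Amer. J. Math. 125 (2003).
\bibitem[MV]{MV} M. Melo, F. Viviani, \emph{The Picard group of the compactified universal Jacobian}, Doc. Math. 19 (2014).
\bibitem[M1]{M1} S. Mukai, \emph{On the moduli space of bundles on $K3$ surfaces I}, in: Vector bundles on algebraic varieties (Bombay 1984); and \emph{Duality of polarized $K3$ surfaces}, in: New trends in algebraic geometry (Warwick 1996).
\bibitem[M2]{M2} S. Mukai, \emph{Curves and $K3$ surfaces of genus eleven}, in: Moduli of vector bundles, Dekker, 1996.
\bibitem[M3]{M3} S. Mukai, \emph{Non-abelian Brill--Noether theory and Fano $3$-folds}, Sugaku Expositions 14 (2001).
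\bibitem[Mu]{Mu} D. Mumford, \emph{Prym varieties I}, in: Contributions to analysis, Academic Press, 1974, 325--350.
\bibitem[R]{R} M. Raynaud, \emph{Sections des fibr\'es vectoriels sur une courbe}, Bull. Soc. Math. France 110 (1982).
\bibitem[T]{T} M. Teixidor i Bigas, \emph{Petri map for rank two bundles with canonical determinant}, Compos. Math. 144 (2008).
\bibitem[Th]{Th} M. Thaddeus, \emph{Stable pairs, linear systems and the Verlinde formula}, Invent. Math. 117 (1994).
\end{thebibliography}

\end{document}
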